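\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\exref}[1]{Example~\ref{#1}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\map{\mathrm{map}}
\def\cat{\mathrm{cat}}
\def\End{\mathrm{End}}
\def\Spin{\mathrm{Spin}}
\def\pr{\mathrm{pr}}
\def\rd{\overline{\Delta}}

\begin{document}

\title[Finite $T$-Spaces that are not H-Spaces]
{Simply Connected Finite $T$-Spaces that are not H-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each $k$ we construct a closed, simply connected manifold $Y$
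that is not an H-space, although the evaluation fibration
$\map(X,Y)\to Y$ is fibre-homotopy trivial for every connected finite
complex $X$ of category at most $k$. In particular, a simply
connected finite complex need not be an H-space when its Gottlieb
groups exhaust its homotopy groups, or even when its free loop
fibration is trivial. The trivializations come from translation
actions on function spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be a simply connected finite CW complex. For a connected
finite complex $X$, evaluation at the basepoint gives a fibration
$\omega\colon\map(X,Y)\to Y$. If $Y$ is an H-space, then
multiplication by the points of $Y$ trivializes $\omega$ up to fibre
homotopy, whatever $X$ may be. Two classical conditions ask for part
of this conclusion. The space $Y$ is a \emph{$G$-space} if each
Gottlieb group $G_i(Y)$ is the whole of $\pi_i(Y)$, which means that
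$\omega$ has a section in every component when $X$ is a sphere. It is
a \emph{$T$-space} if the free loop fibration $\map(S^1,Y)\to Y$ is
fibre-homotopy trivial. Between $T$-spaces and H-spaces lie the
\emph{$T_k$-spaces}, for which every map into $Y$ from a complex of
Lusternik--Schnirelmann category at most $k$ is cyclic. The
$T_1$-spaces are the $T$-spaces, and so we have implications
\begin{equation}\label{eq:chain}
\text{H-space}\Longrightarrow\cdots\Longrightarrow
\text{$T_2$-space}\Longrightarrow\text{$T$-space}
\Longrightarrow\text{$G$-space}.
\end{equation}
The problem that concerns us is whether any of these weaker
conditions forces a simply connected finite complex to be an H-space.

The comparison with H-spaces began with Gottlieb's work on evaluation
subgroups \cite{Got}. In 1969 Siegel found a finite-dimensional
$G$-space that is not an H-space \cite{Sie}, but his example is not
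simply connected. Haslam then showed that a simply connected finite
$G$-space is rationally an H-space \cite{Has}, so that any simply
connected example has to depend on torsion. Aguad\'e introduced
$T$-spaces and their refinements in \cite{Agu}, and Woo and Yoon
described $T$-spaces in terms of cyclic maps \cite{W-Y}. Iwase,
Mimura, Oda and Yoon studied the intermediate conditions, under the
name of $C_k$-spaces, and tested them on projective spaces, lens
spaces and complexes with few cells \cite{IMOY}; see also \cite{IKM}.
As far as we know, all previous examples of $G$-spaces or $T$-spaces
that are not H-spaces are either infinite complexes or not simply
connected. We settle the problem for all of the conditions in
(\ref{eq:chain}) at once. \emph{For every odd prime $p$ there is a
closed, $2$-connected, parallelizable manifold that is a
$T_{p-1}$-space but is not a $T_p$-space, and so is not an H-space}
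(\thmref{thm:main}).

Our starting point is an idea of Lupton and Smith \cite{L-S}. They
compare the components of a function space by means of a group-like
action: translation along an orbit gives an equivalence of evaluation
fibrations, and the action that comes from a fibration identifies any
two maps that agree at the next stage of the fibre sequence. In
\secref{sec:translation} we use such translations to produce cyclic
maps. Let $Y$ be a principal bundle over an H-space $G$, induced by a
map $h\colon G\to S$. The space $G$ acts on $\map(G,S)$ by
translation. In \thmref{thm:bundle} we show that $Y$ is a $T_k$-space
provided that the orbit of $h$ is homotopically constant on every
parameter space of category at most $k$.

An essential map $h$ with this property is obtained from stable
homotopy theory. In \secref{sec:stable} we consider a $p$-local
factor $B$ of $SU(p^2-p+1)$, of rank $p$, together with the element
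$\alpha_1\beta_p$ of the stable stems. We prove that multiplication
by this element on $B$ factors through the reduced diagonal
$B\to B^{\wedge p}$ (\thmref{thm:diagonal}). Two features of
$\alpha_1\beta_p$ are responsible. It annihilates everything below
the top cell of $B$, and it is divisible by $p$, which takes care of
the top cell. In \secref{sec:examples} we pass to a power of $B$ in
order to reach the stable range, and we construct the manifolds. The
consequences for Gottlieb groups and function spaces are collected in
\corref{cor:main}, and \exref{ex:three} records the smallest case.

\section{Translation Actions on a Function Space}
\label{sec:translation}

We first fix some terminology. Spaces have the homotopy type of CW
complexes and have non-degenerate basepoints, and products are
compactly generated. The symbol $\sim$ denotes free homotopy, which
agrees with based homotopy when the target is simply connected. The
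multiplication of an H-space has a strict unit, but it is not assumed
to be associative in any sense.

Category is normalized so that a sphere has category $1$, and we
refer to \cite{CLOT} for its standard properties. We write
$X^{\wedge j}$ for the $j$-fold smash power of $X$ and
$\rd_j\colon X\to X^{\wedge j}$ for the reduced diagonal. If
$\cat(X)\le k$, then the diagonal $X\to X^{k+1}$ deforms into the fat
wedge, and so $\rd_{k+1}$ is null-homotopic.

A based map $f\colon X\to Y$ is \emph{cyclic} if there is a map
$\Gamma\colon X\times Y\to Y$ with $\Gamma(x,y_0)=f(x)$ and
$\Gamma(x_0,y)=y$. We call $\Gamma$ an \emph{affiliated map} for $f$.
A connected space $Y$ is a \emph{$T_k$-space} if every based map
$X\to Y$ is cyclic whenever $X$ is a connected CW complex with
$\cat(X)\le k$. There is no restriction on the dimension of $X$. The
first result explains what this condition says about function spaces;
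for $X=S^1$, compare \cite{Agu,W-Y}. We write $\omega_f$ for the
restriction of $\omega$ to the component $\map(X,Y;f)$.

\begin{theorem}\label{thm:trivial}
Let $Y$ be a simply connected finite complex that is a $T_k$-space,
and let $X$ be a connected finite complex with $\cat(X)\le k$. Then:
\begin{itemize}
\item[(A)] The fibration $\omega\colon\map(X,Y)\to Y$ is
fibre-homotopy trivial.
\item[(B)] Each $\omega_f$ is fibre-homotopy equivalent to the
projection $\map_*(X,Y;0)\times Y\to Y$.
\end{itemize}
\end{theorem}

\begin{proof}
By \cite{Miln} there is a homotopy equivalence $Z\to\map_*(X,Y)$ with
$Z$ a CW complex. Let $e\colon X\wedge Z_+\to Y$ be its adjoint. A
based deformation of the diagonal of $X$ into the fat wedge gives one
for $X\wedge Z_+$, on keeping the $Z$-coordinate fixed. Hence
$\cat(X\wedge Z_+)\le k$, and $e$ has an affiliated map $\Gamma$.
Define
$$\Phi\colon Z\times Y\to\map(X,Y),\qquad
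\Phi(z,y)(x)=\Gamma(x\wedge z,y).$$
This is a map over $Y$, and over $y_0$ it is the given equivalence.
As $Y$ is connected, $\Phi$ is an equivalence on every fibre, and
so it is a fibre-homotopy equivalence by \cite[Th.6.3]{Dold}. This
proves (A). Restriction to components shows that $\omega_0$ is
trivial, with fibre $\map_*(X,Y;0)$. Every $f\colon X\to Y$ is
cyclic, so $\omega_f$ is fibre-homotopy equivalent to $\omega_0$ by
\cite[Th.3.7]{L-S}.
\end{proof}

Now let $G$ be a connected H-space. A based map $u\colon X\to G$
translates a map $h\colon G\to S$ into the family
$$u\cdot h\colon X\times G\to S,\qquad
(u\cdot h)(x,g)=h\big(u(x)g\big).$$
We say that $h$ is \emph{translation invariant to order $k$} if
$u\cdot h\sim h\circ\pr_2$ for every such $u$ whose domain is a
connected CW complex of category at most $k$. In other words, the
orbit map $G\to\map(G,S;h)$ is to become null-homotopic on
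composition with any such $u$.

\begin{theorem}\label{thm:bundle}
Let $G$ be a connected CW H-space and $K$ a compact, connected Lie
group. Let $\rho\colon Y\to G$ be the pull-back of a principal
$K$-bundle over a CW complex $S$ along a map $h\colon G\to S$. If $h$
is translation invariant to order $k$, then $Y$ is a $T_k$-space.
\end{theorem}

\begin{proof}
Take the basepoint $y_0$ over the unit of $G$. Let $f\colon X\to Y$
be a based map with $\cat(X)\le k$, and put $u=\rho\circ f$. The
homotopic maps $h\circ\pr_2$ and $u\cdot h$ induce isomorphic
principal bundles over $X\times G$. An isomorphism between them
amounts to a $K$-equivariant map $F\colon X\times Y\to Y$ such that
$$\rho\big(F(x,y)\big)=u(x)\rho(y).$$
The map $F(x_0,-)$ is an automorphism of the bundle $Y$. After
precomposing with its inverse, we may suppose that $F(x_0,y)=y$.

It follows that $f'=F(-,y_0)$ is cyclic and that
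$\rho\circ f'=\rho\circ f$. Therefore $f$ and $f'$ lie in one orbit
of the action of $\map_*(X,K)$ on $\map(X,Y)$ (compare
\cite[Lem.3.1]{L-S}). Explicitly, there is a unique map
$\gamma\colon X\to K$ with $f(x)=f'(x)\gamma(x)$, and
$\gamma(x_0)=1$. Then $\Gamma(x,y)=F(x,y)\gamma(x)$ is an affiliated
map for $f$.
\end{proof}

We will apply this with $G$ a product of many factors. A family of
translations of small category need only move a few of the factors at
a time, as the next lemma shows. It is a form of the familiar
Alexander--Whitney deformation of the diagonal. For a based space
$L$, let $L^{r,k}\subseteq L^r$ consist of the points at most $k$ of
whose coordinates differ from the basepoint.

\begin{lemma}\label{lem:compress}
If $X$ is a connected CW complex with $\cat(X)\le k$, then every
based map $X\to L^r$ is homotopic to a map into $L^{r,k}$.
\end{lemma}

\begin{proof}
It is enough to deform the diagonal $X\to X^r$ into $X^{r,k}$. Choose
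an open cover $U_0,\dots,U_k$ of $X$, homotopies
$H_i\colon U_i\times I\to X$ from the inclusions to the constant map
at $x_0$, and a partition of unity $t_0,\dots,t_k$ with the support
of $t_i$ contained in $U_i$. Put $s_i=t_0+\dots+t_{i-1}$, so that
$s_0=0$ and $s_{k+1}=1$. For $1\le j\le r$, let $a_j$ be the midpoint
of the open interval $J_j=\big((j-1)/r,\,j/r\big)$, and set
$$\lambda_{ij}=\min\big\{1,\
\max\{0,\ 2r\min(a_j-s_i,\ s_{i+1}-a_j)\}\big\}.$$
For fixed $j$, the open sets $\{\lambda_{ij}>0\}$ are disjoint, and
the closure of the $i$th one lies in $U_i$. We therefore obtain a
continuous homotopy $D_j\colon X\times I\to X$, starting at the
identity, if we put $D_j(x,t)=H_i(x,t\lambda_{ij}(x))$ when
$\lambda_{ij}(x)>0$, and $D_j(x,t)=x$ when there is no such $i$. If
$J_j$ contains none of the numbers $s_1(x),\dots,s_k(x)$, then
$\lambda_{ij}(x)=1$ for some $i$, and so $D_j(x,1)=x_0$. This happens
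for all but at most $k$ values of $j$. Thus $(D_1,\dots,D_r)$ is the
required deformation.
\end{proof}

\section{Stable Classes and Reduced Diagonals}\label{sec:stable}

From here on, $p$ is an odd prime and
$$q=2p-2,\qquad m=p^2-p+1,\qquad n=p^3,\qquad L=SU(m).$$
Spectra and stable maps are localized at $p$, and homology has
$\Z_{(p)}$ coefficients unless we say otherwise. We use one symbol
for a space and its suspension spectrum, and we often omit
suspensions from the notation for stable maps.

To pass from local maps to integral ones we use the \emph{Hasse
principle} \cite[\S II.5]{H-M-R}: if $Z$ is a connected finite
complex and $S$ is simply connected and of finite type, then $[Z,S]$
is the pull-back of the diagram of sets
\begin{equation}\label{eq:Hasse}
[Z,S_{(p)}]\longrightarrow[Z,S_\Q]\longleftarrow[Z,S[1/p]].
\end{equation}

Recall that $H^*(L)=\Lambda(x_1,\dots,x_{m-1})$ and
$H_*(L)=\Lambda(z_1,\dots,z_{m-1})$, with $x_i$ and $z_i$ primitive
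of degree $2i+1$. The two monomial bases are dual up to sign, and the
$z_i$ are the images of the homology generators under the usual map
$\Sigma\C P^{m-1}\to L$. Part (1) of the next lemma is a case of the
mod $p$ decomposition of $SU(m)$ \cite{MNT}. We recall Wilkerson's
method of proof \cite{Wil} because we need its exact effect on the
$x_i$. Part (2) is an instance of Zabrodsky mixing \cite{Zab}.

\begin{lemma}\label{lem:factor}
There are simply connected $p$-local spaces $B$ and $B'$ with the
following properties.
\begin{itemize}
\item[(1)] There is an equivalence
$(\nu,\nu')\colon L_{(p)}\to B\times B'$ that identifies $H^*(B)$
with the subalgebra generated by the $x_i$ with $(p-1)\mid i$, and
$H^*(B')$ with the subalgebra generated by the remaining $x_i$.
\item[(2)] There are multiplications on $B$ and on the unlocalized
space $L$ for which $\nu\colon L\to B$ is an H-map.
\end{itemize}
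\end{lemma}

\begin{proof}
Choose a prime $\lambda>m$ that is a primitive root mod $p$. Looping
the unstable Adams operation of degree $\lambda$ on $BSU(m)$
\cite{Sul,Wil} gives a map $\psi\colon L\to L$ with
$\psi^*x_i=\lambda^{i+1}x_i$. Since $x_i$ is primitive, the self-map
$e_j(g)=\psi(g)g^{-\lambda^{j+1}}$ multiplies it by
$\lambda^{i+1}-\lambda^{j+1}$. This number is zero for $i=j$, and it
is prime to $p$ for $i\not\equiv j \pmod{p-1}$. Let $e$ be the
composite of the $e_j$ with $1\le j<m$ and $(p-1)\nmid j$, and let
$e'$ be the composite of the others. Then $e$ multiplies $x_i$ by a
unit of $\Z_{(p)}$ if $(p-1)\mid i$ and by zero otherwise, and $e'$
does the reverse. Let $B$ and $B'$ be the telescopes of $e$ and $e'$
on $L_{(p)}$. The canonical maps $\nu$ and $\nu'$ have the stated
effect on cohomology, and so $(\nu,\nu')$ is an equivalence.

Write $\iota\colon B\to L_{(p)}$ for the inclusion of the first
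factor. Give $B$ the multiplication
$\nu\circ\mu_0\circ(\iota\times\iota)$, where $\mu_0$ is the group
multiplication, and treat $B'$ in the same way. The generators of
$H^*(B)$ and $H^*(B')$ named in (1) are then primitive. So the
product multiplication corresponds to a multiplication $\mu_1$ on
$L_{(p)}$ for which every $x_i$ is primitive. Since $L_\Q$ is a
product of Eilenberg--Mac\,Lane spaces with fundamental classes
$x_i$, the maps $\mu_0$ and $\mu_1$ agree rationally. By
(\ref{eq:Hasse}), there is a map $L\times L\to L$ that localizes to
$\mu_1$ at $p$ and to $\mu_0$ away from $p$, and its restriction to
$L\vee L$ is homotopic to the folding map. We deform it to have a
strict unit.
\end{proof}

Thus $H^*(B)=\Lambda(y_1,\dots,y_p)$, where $\nu^*y_j=x_{j(p-1)}$ has
degree $jq+1$. These degrees add up to $n$. Hence $B$ is the
localization of a finite complex of dimension $n$ with one top cell,
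and we have a pinch map $c\colon B\to S^n_{(p)}$. When mapping into a
$p$-local target we may replace $B$ by this finite complex, and
statements about dimension are meant in that sense. We write
$$w_{j_1}\cdots w_{j_t}=\nu_*\big(z_{j_1(p-1)}\cdots z_{j_t(p-1)}\big).$$
With increasing indices these classes form a basis of $H_*(B)$. We
normalize $c$ to have degree one on $w_1\cdots w_p$.

The spectrum $\Sigma\C P^{m-1}$ splits into $p-1$ summands according
to the dimension of the cells mod $q$ \cite{MNT}. Let $C$ be the
summand with cells in dimensions $jq+1$ for $1\le j\le p$. Its
homology has a basis $v_1,\dots,v_p$ such that $C\to L\to B$ sends
$v_j$ to $w_j$. For the generator $t\in H^2(\C P^{m-1};\Z/p)$ we have
$\mathcal P^1t^{j(p-1)}=-j\,t^{(j+1)(p-1)}$, and so $\mathcal P^1$
links each cell of $C$ to the next.

We need three known facts about the $p$-primary stable stems
$\pi_*^s$. As usual, $\alpha_1$ generates $\pi^s_{q-1}\cong\Z/p$ and
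is detected by $\mathcal P^1$. For $p\ge5$, let
$$S^0\xrightarrow{i_0}M\xrightarrow{j_0}S^1
\qquad\text{and}\qquad
M\xrightarrow{i_1}V(1)\xrightarrow{j_1}\Sigma^{q+1}M$$
be the cofibre sequences of the mod $p$ Moore spectrum and of the
cone on its Adams self-map. Let $\beta$ be the self-map of $V(1)$ of
degree $(p+1)q$ constructed in \cite{Smi}, and put
$\beta_{(s)}=j_1\beta^si_1$ and $\beta_s=j_0\beta_{(s)}i_0$. For
$p=3$, the element $\beta_3$ is a generator of $\pi^s_{42}$.
\begin{itemize}
\item[(S1)] The element $\alpha=\alpha_1\beta_p$, of degree
$\ell=(p^2+p)q-3$, is non-zero and is divisible by $p$. In fact
$\alpha=p\varphi$ for a generator $\varphi$ of
$\pi^s_\ell\cong\Z/p^2$. See \cite{Oka}, where $\beta_p$ appears, up
to a unit, as $\varepsilon_{p-1}$, and also
\cite[\S4.4 and App.A3]{Rav}.
\item[(S2)] For $p=3$, the group $\pi^s_{49}$ is generated by
$\alpha_1\beta_1^2\beta_2$, and $\pi^s_{53}=0$ \cite[App.A3]{Rav}.
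\item[(S3)] For $p\ge5$, we have $\pi_{jq-1}(V(1))=0$ for
$2\le j\le p-1$, and $\pi_{pq-1}(V(1))$ is generated by
$i_1\beta_{(1)}i_0$. Moreover, $\beta_{(s)}\beta_{(t)}=0$ whenever
$p\nmid s+t$. See \cite{Toda1} and \cite[\S5]{Toda2}.
\end{itemize}
We keep the notation $\alpha$, $\varphi$ and $\ell$ of (S1).

\begin{lemma}\label{lem:annihilate}
The stable map $\alpha\wedge1_C\colon\Sigma^\ell C\to C$ is zero.
\end{lemma}

\begin{proof}
Let $E=C\wedge DC$, where $DC$ is the Spanier--Whitehead dual, and
let $\eta\colon S^0\to E$ be adjoint to the identity of $C$. We must
show that $\alpha\wedge\eta=0$. The cells of $E$ lie in dimensions
$iq$ with $|i|\le p-1$, and there is a single bottom cell
$b\colon S^{-(p-1)q}\to E$. Write $E_i$ for the $iq$-skeleton.

We identify $H_{iq}(E;\Z/p)$ with the space $\End_i$ of endomorphisms
of $H_*(C;\Z/p)$ that raise degree by $iq$. The dual of
$\mathcal P^1$ on $C$ is an element $A\in\End_{-1}$ that consists of
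one Jordan block of size $p$. By the Cartan formula, the dual of
$\mathcal P^1$ on $E$ is, up to sign,
$$[A,-]\colon\End_{i+1}\to\End_i.$$
Under the trace pairing, the annihilator of its image consists of the
elements of $\End_{-i}$ that commute with $A$. The centralizer of $A$
is spanned by the powers of $A$, none of which raises degree. Hence
$[A,-]$ is onto for $i<0$, and for $i=0$ its image is the space of
endomorphisms of trace zero. This space contains the identity, because
$C$ has $p$ cells.

Let $R$ be a spectrum and $x\in\pi_t(R)$. Suppose that $x$ is a
multiple of $\alpha_1$, and that the same is true of every element of
$\pi_{t+jq}(R)$ for $1\le j\le p-2$. We claim that
\begin{equation}\label{eq:bottom}
x\wedge\eta=y\wedge b\quad\text{in }\pi_t(R\wedge E),
\quad\text{for some }y\in\pi_{t+(p-1)q}(R).
\end{equation}
Suppose that $x\wedge\eta$ is the image of
$\xi_i\in\pi_t(R\wedge E_i)$, and let $\bar\xi_i$ be the projection of
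$\xi_i$ to
$$\pi_t(R\wedge E_i/E_{i-1})=\pi_{t-iq}(R)\otimes H_{iq}(E).$$
Since $\mathcal P^1$ detects $\alpha_1$, the composite
$$\pi_{t+1}(R\wedge E_{i+1}/E_i)\xrightarrow{\ \partial\ }
\pi_t(R\wedge E_i)\longrightarrow\pi_t(R\wedge E_i/E_{i-1})$$
is given, up to a unit, by
$\gamma\otimes z\mapsto\alpha_1\gamma\otimes[A,z]$. If $\bar\xi_i$
lies in its image, then we may alter $\xi_i$ by a boundary and lift
it to an element $\xi_{i-1}$ of $\pi_t(R\wedge E_{i-1})$. We can
begin with $\bar\xi_0=x\otimes\mathrm{id}$, which lies in the image.
For $-(p-2)\le i<0$ the composite is onto, by our hypothesis and the
previous paragraph. So the process continues until it reaches the
bottom cell, and (\ref{eq:bottom}) follows.

If $p=3$, take $R=S^0$ and $x=\alpha\in\pi^s_{45}$. By (S2) the claim
applies, with $y\in\pi^s_{53}=0$. If $p\ge5$, take $R=V(1)$ and
$x=i_1i_0\alpha_1$. By (S3) the claim applies, with $y$ a multiple of
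$i_1\beta_{(1)}i_0$. Now apply $j_0j_1\beta^p\wedge1_E$ to
(\ref{eq:bottom}). The left-hand side becomes $\alpha\wedge\eta$. The
right-hand side becomes a multiple of
$(j_0\beta_{(p)}\beta_{(1)}i_0)\wedge b$, which is zero by (S3).
\end{proof}

To carry this over from $C$ to $B$, we use the standard splitting by
symmetric group idempotents (cf.~\cite{C-N}). The stable splitting
$L_+\simeq S^0\vee L$ makes $L^{\wedge j}$ a summand of $L^j$. The
group multiplication therefore gives stable maps
$$m_j\colon C^{\wedge j}\longrightarrow L^{\wedge j}\longrightarrow L
\xrightarrow{\ \nu\ }B,\qquad
(m_j)_*(v_{i_1}\otimes\dots\otimes v_{i_j})=w_{i_1}\cdots w_{i_j}.$$

\begin{lemma}\label{lem:split}
There is a stable equivalence
$B\simeq B_1\vee\dots\vee B_{p-1}\vee S^n$ in which $B_1=C$, the
summand $B_j$ is a retract of $C^{\wedge j}$, and $H_*(B_j)$ is
spanned by the monomials of length $j$ in the $w_i$. The projection
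to $S^n$ is $c$.
\end{lemma}

\begin{proof}
For $j<p$, the average of the permutations of the factors is an
idempotent self-map of $C^{\wedge j}$. Let $B_j$ be its image. The
$v_i$ have odd degree, so $H_*(B_j)$ has as a basis the alternating
sums of the permutations of $v_{i_1}\otimes\dots\otimes v_{i_j}$,
with $i_1<\dots<i_j$. The map $m_j$ sends such a sum to
$j!\,w_{i_1}\cdots w_{i_j}$, and $j!$ is a unit.

Since $L$ is parallelizable, there is a stable map $S^{\dim L}\to L$
of degree one. We compose it with
$L\to B\times B'\to B\wedge B'$, pinch $B'$ to its top cell, and
desuspend. After multiplication by a unit, this gives a stable map
$\sigma\colon S^n\to B$ with $c\circ\sigma=1$. Together, $\sigma$ and
the restrictions of the $m_j$ induce an isomorphism in homology.
Finally, $c$ vanishes on each $B_j$ for dimensional reasons.
\end{proof}

\begin{theorem}\label{thm:diagonal}
For each $r\ge1$, there is a stable map
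$\theta_r\colon\Sigma^\ell(B^r)^{\wedge p}\to B^r$ of finite order
such that $\alpha\wedge1_{B^r}=\theta_r\circ\rd_p$.
\end{theorem}

\begin{proof}
First let $r=1$. By \lemref{lem:annihilate}, $\alpha$ annihilates the
identity of $C^{\wedge j}$, and hence that of $B_j$. So
\lemref{lem:split} gives $\alpha\wedge1_B=\alpha\wedge(\sigma\circ c)$.
Let $s\colon B\to B_1=C$ be the projection, and consider the composite
$$B\xrightarrow{\ \rd_p\ }B^{\wedge p}
\xrightarrow{\ s^{\wedge p}\ }C^{\wedge p}
\xrightarrow{\ m_p\ }B\xrightarrow{\ c\ }S^n.$$
Because the $z_i$ are primitive, $\rd_p$ sends $w_1\cdots w_p$ to the
alternating sum of the permutations of $w_1\otimes\dots\otimes w_p$.
The composite therefore has degree $p!$. Stable maps from the
$n$-dimensional complex $B$ to $S^n$ are classified by $H^n(B)$, and
so the composite equals $p!\,c$. As $\alpha=p\varphi$, we may take
$$\theta_1=\frac{1}{(p-1)!}\,\varphi\wedge
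\big(\sigma\circ c\circ m_p\circ s^{\wedge p}\big).$$

In general, the projections $\pr_J\colon B^r\to B^{\wedge J}$, for
non-empty $J\subseteq\{1,\dots,r\}$, give a stable equivalence of
$B^r$ with the wedge of their targets. So it suffices to factor each
$\alpha\wedge\pr_J$ through $\rd_p$ by a map of finite order. Choose
$i\in J$ and let $\alpha$ act on the $i$th factor of $B^{\wedge J}$.
By the case $r=1$, the map $\alpha\wedge\pr_J$ is the composite of
$\theta_1\wedge1$ with the map
$B^r\to B^{\wedge p}\wedge B^{\wedge(J-\{i\})}$ that repeats the $i$th
coordinate $p$ times. Up to the order of the factors, the latter map
is $(\pr_i\wedge\dots\wedge\pr_i\wedge\pr_J)\circ\rd_p$, with $p-1$
copies of $\pr_i$.
\end{proof}

\section{Principal Bundles over Products of Unitary Groups}
\label{sec:examples}

We now choose
$$r=p^2-p+5,\qquad N=rn,\qquad d=N-\ell.$$
The numbers $r$, $n$ and $\ell=2p^3-2p-3$ are odd, so $d$ is even.
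Also $5n\ge2\ell+2$, which is the same as
\begin{equation}\label{eq:range}
p(p-1)n+N\le2d-2.
\end{equation}
In particular, $\alpha$ is represented by a map $S^N\to S^d$ of
finite order.

Give $G=L^r$ and $B^r$ the product multiplications that come from
\lemref{lem:factor}~(2), and denote both by $\mu$. Then
$\nu^r\colon G\to B^r$ is an H-map. Let
$c_r\colon B^r\to B^{\wedge r}\to S^N_{(p)}$ be the pinch map, and
put
$$h_B=\alpha\circ c_r\colon B^r\to S^d_{(p)}.$$
This map is rationally null. By (\ref{eq:Hasse}), there is a unique
homotopy class $h\colon G\to S^d$ that is $h_B\circ\nu^r$ at $p$ and
is null away from $p$. We choose a smooth representative and define
$$\Spin(d)\longrightarrow Y\xrightarrow{\ \rho\ }G$$
to be the pull-back along $h$ of the principal bundle
$\Spin(d+1)\to S^d$. The base and the fibre are $2$-connected, the
base is parallelizable, and the vertical tangent bundle of a principal
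bundle is trivial. So $Y$ is a closed, $2$-connected, parallelizable
manifold.

\begin{lemma}\label{lem:invariant}
The map $h$ is translation invariant to order $p-1$.
\end{lemma}

\begin{proof}
We first compute stably. For a based space $Z$, write
$\kappa\colon Z\times B^r\to Z\wedge B^r_+$ for the map that
collapses $*\times B^r$. The stable map
$c_r\circ\mu-c_r\circ\pr_2$ on $B^r\times B^r$ vanishes on
$*\times B^r$, and so it equals $\delta\circ\kappa$ for some
$\delta\colon B^r\wedge B^r_+\to S^N$. Multiplication by $\alpha$
commutes with all stable maps. Hence \thmref{thm:diagonal} gives
\begin{equation}\label{eq:deviation}
\begin{aligned}
h_B\circ\mu-h_B\circ\pr_2
&=\delta\circ\big((\alpha\wedge1_{B^r})\wedge1\big)\circ\kappa\\
&=\delta\circ(\theta_r\wedge1)\circ\kappa\circ(\rd_p\times1).
\end{aligned}
\end{equation}

Next we desuspend. The subspace $W_B=B^{r,p-1}$ of $B^r$ has
dimension $(p-1)n$. By (\ref{eq:range}), both $W_B\times B^r$ and
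$W_B^{\wedge p}\times B^r$ have dimension at most $2d-2$. By the
Freudenthal theorem, maps from these spaces to $S^d_{(p)}$, or to
$S^d_\Q$, are classified by their stable classes. Let
$$\Theta_B\colon W_B^{\wedge p}\times B^r\to S^d_{(p)}$$
be the map whose stable class is the restriction of
$h_B\circ\pr_2+\delta\circ(\theta_r\wedge1)\circ\kappa$. This class
has finite order, so $\Theta_B$ is rationally null. The restriction
of $\Theta_B$ to $*\times B^r$ is homotopic to $h_B$, and
(\ref{eq:deviation}) shows that
$\Theta_B\circ(\rd_p\times1)\sim h_B\circ\mu$ on $W_B\times B^r$.

Now we return to integral spaces. The finite complex $W=L^{r,p-1}$ is
carried into $W_B$ by $\nu^r$. By (\ref{eq:Hasse}), there is a map
$\Theta\colon W^{\wedge p}\times G\to S^d$ that is
$\Theta_B\circ\big((\nu^r)^{\wedge p}\times\nu^r\big)$ at $p$ and is
null away from $p$. We have
\begin{equation}\label{eq:Theta}
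\Theta|_{*\times G}\sim h\qquad\text{and}\qquad
\Theta\circ(\rd_p\times1)\sim h\circ\mu|_{W\times G}.
\end{equation}
Indeed, these relations hold at $p$ because $\nu^r$ is an H-map, and
away from $p$ all four maps are null. So they hold integrally, by
(\ref{eq:Hasse}) once more.

Finally, let $u\colon X\to G$ be a based map with $\cat(X)\le p-1$,
where $X$ may have any dimension. By \lemref{lem:compress}, and since
$W$ is connected, $u$ is homotopic to a based map $u'\colon X\to W$.
The map $\rd_p\circ u'=(u')^{\wedge p}\circ\rd_p$ is null-homotopic.
Thus (\ref{eq:Theta}) yields
\[
u\cdot h\sim h\circ\mu\circ(u'\times1)
\sim\Theta\circ\big((\rd_p\circ u')\times1\big)\sim h\circ\pr_2.
\qedhere
\]
\end{proof}

The obstruction to a multiplication on $Y$ is contained in the
following observation. Write
$c_Y=c_r\circ\nu^r\circ\rho\colon Y_{(p)}\to S^N_{(p)}$.

\begin{lemma}\label{lem:degree}
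For every stable map $\tau\colon S^N\to Y_{(p)}$, the degree of
$c_Y\circ\tau$ is divisible by $p$.
\end{lemma}

\begin{proof}
At $p$ we have $\alpha\circ c_Y\sim h\circ\rho$. This map factors
through $\Spin(d+1)\to S^d$, and hence through the Stiefel manifold
$V_{d+1,2}$. As $d$ is even and $p$ is odd, the $p$-localization of
$V_{d+1,2}$ is $(2d-2)$-connected. Since $N\le2d-2$, it follows that
$\alpha\circ c_Y\circ\tau=0$. But $\alpha\neq0$ by (S1), so the
degree of $c_Y\circ\tau$ is not a unit of $\Z_{(p)}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, and let $Y$ be the closed, $2$-connected,
parallelizable manifold constructed above. Then:
\begin{itemize}
\item[(A)] $Y$ is a $T_{p-1}$-space.
\item[(B)] Neither $Y$ nor $Y_{(p)}$ admits an H-space structure.
\item[(C)] $Y$ is not a $T_p$-space.
\end{itemize}
\end{theorem}

\begin{proof}
Part (A) follows from \lemref{lem:invariant} and \thmref{thm:bundle}.

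For the other two parts, note that $c_r$ is constant on each
subproduct of $B^r$ that omits a factor. By (\ref{eq:Hasse}), $h$ is
null on the corresponding subproducts of $G$. In particular, $\rho$
has based sections $s_i\colon L\to Y$ over the $r$ axes of $G$, and a
based section $s'\colon L^{r-1}\to Y$ over $*\times L^{r-1}$.

Suppose that $Y_{(p)}$ is an H-space. Multiplying the maps
$s_i\circ\pr_i$, with any bracketing, we obtain a map
$s\colon G_{(p)}\to Y_{(p)}$ that restricts to $s_i$ on the $i$th
axis. Then $\rho\circ s$ induces the identity on homotopy groups, and
so it is an equivalence. Hence $\nu^r\circ\rho\colon Y_{(p)}\to B^r$
has a right homotopy inverse. On composing this inverse with the
stable map $\sigma^{\wedge r}\colon S^N\to B^{\wedge r}\to B^r$, we
contradict \lemref{lem:degree}. A multiplication on $Y$ would
localize to one on $Y_{(p)}$, and so (B) is proved.

For (C), we first find a complex $X$ with $\cat(X)\le p$, a based map
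$u\colon X\to L$, and a stable map $\tau\colon S^n\to X$ such that
$c\circ\nu\circ u\circ\tau$ has degree one. Let $R_j\subseteq U(m)$
be the finite complex of matrices $g$ for which $g-1$ has rank at most
$j$. Fix $p+1$ distinct points of the unit circle, all different from
$1$. For each $g\in R_p$, one of them is not an eigenvalue of $g$.
The unitary matrices that omit a given eigenvalue form a contractible
open set. So the inclusion $R_p\to U(m)$ is a map of category at most
$p$, and so is its composite with a retraction $U(m)\to L$. This
composite therefore lifts through the $p$th Ganea fibration
$u\colon X\to L$, whose total space is simply connected and has
category at most $p$ \cite[Ch.2]{CLOT}.

The Hurewicz image of $\iota\circ\sigma\colon S^n\to L$ is
$z=z_{p-1}z_{2(p-1)}\cdots z_{p(p-1)}$. In $H_*(U(m))$ each $z_i$
comes from $R_1$, and a product of $p$ elements of $R_1$ lies in
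$R_p$. Thus $z$ comes from $H_n(R_p)$. By Miller's theorem
\cite{Mill}, the inclusion $R_p\to U(m)$ has a stable left inverse.
Using it, we form the stable composite
$$\tau\colon S^n\xrightarrow{\ \iota\circ\sigma\ }L\longrightarrow
U(m)\longrightarrow R_p\longrightarrow X.$$
Then $u\circ\tau$ has Hurewicz image $z$, and so
$c\circ\nu\circ u\circ\tau$ has degree one.

Now suppose that $s_1\circ u\colon X\to Y$ is cyclic, with affiliated
map $\Gamma$. After localizing, we may form
$$F=\Gamma\circ\big(1\times(s'\circ\iota^{r-1})\big)\colon
X\times B^{r-1}\to Y_{(p)}.$$
The map $\nu^r\circ\rho\circ F$ agrees with
$(\nu\circ u)\times1$ on $X\vee B^{r-1}$. So the pull-backs, under
these two maps, of any one of the $pr$ exterior generators of
$H^*(B^r)$ differ by an element of
$\widetilde H^*(X)\otimes\widetilde H^*(B^{r-1})$. Consider the
product of all $pr$ pull-backs. A term that involves one of these
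differences contains, in all, at least $pr+1$ factors from
$\widetilde H^*(X)$ and $\widetilde H^*(B^{r-1})$. It vanishes,
because $X$ has cup-length at most $p$ and $B^{r-1}$ has cup-length
$p(r-1)$. The two maps therefore have the same effect on $H^N(B^r)$.
It follows that $c_Y\circ F$ has degree one on the stable map
$$\tau\wedge\sigma^{\wedge(r-1)}\colon S^N\longrightarrow
X\wedge B^{\wedge(r-1)}\longrightarrow X\times B^{r-1}.$$
This contradicts \lemref{lem:degree}. Hence $s_1\circ u$ is not
cyclic, and (C) is proved.
\end{proof}

\begin{corollary}\label{cor:main}
For each $k\ge1$, there is a closed, simply connected manifold $Y$
that is not an H-space and that has the following properties.
\begin{itemize}
\item[(A)] $G_i(Y)=\pi_i(Y)$ for every $i$.
\item[(B)] The free loop fibration $\map(S^1,Y)\to Y$ is
fibre-homotopy trivial.
\item[(C)] For every connected finite complex $X$ with $\cat(X)\le k$,
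the evaluation fibrations $\omega_f\colon\map(X,Y;f)\to Y$ are all
fibre-homotopy trivial and are fibre-homotopy equivalent to one
another.
\end{itemize}
\end{corollary}

\begin{proof}
Apply \thmref{thm:main} with an odd prime $p>k$. Spheres have
category one, which gives (A). Parts (B) and (C) follow from
\thmref{thm:trivial}.
\end{proof}

By \cite[Cor.3.8]{L-S}, a finite complex $Y$ is an H-space once the
fibrations $\omega_f$ are equivalent to one another for every finite
$X$. Part (C) shows that this test cannot be confined to complexes
$X$ whose dimension or category is below a bound fixed independently
of $Y$, even for simply connected manifolds $Y$.

\begin{example}\label{ex:three}
Take $p=3$. Then $L=SU(7)$, and $B$ is the $3$-local factor with
cohomology generators in degrees $5$, $9$ and $13$. We have $r=11$,
$N=297$, $\ell=45$ and $d=252$. The manifold $Y$ is the principal
$\Spin(252)$-bundle over $SU(7)^{11}$ induced by the map that is null
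away from $3$, and that at $3$ is the composite
$$SU(7)^{11}\longrightarrow B^{11}\longrightarrow S^{297}_{(3)}
\xrightarrow{\ \alpha_1\beta_3\ }S^{252}_{(3)}.$$
It is a $T_2$-space, hence a $T$-space and a $G$-space, and it is not
a $T_3$-space. Of the stable stems, this case uses only the
$3$-primary groups in degrees $45$, $49$ and $53$.
\end{example}

We conclude with a comment on the scope of the construction. Since
$h$ is null away from $p$, the manifold $Y$ becomes equivalent to the
Lie group $SU(m)^r\times\Spin(d)$ when $p$ is inverted. Its failure to
be an H-space is thus confined to one odd prime, which may be
prescribed. We have not constructed an example whose failure occurs at
the prime $2$. Likewise, \thmref{thm:main} separates $T_k$-spaces from
$T_{k+1}$-spaces among simply connected finite complexes when $k+1$ is
an odd prime, and it does not decide whether these two classes differ
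for other values of $k$.

\end{document}
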